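\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the algebraic values of $p$-adic Hurwitz zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and $k\ge2$ an integer. We prove that the $p$-adic Hurwitz zeta value $\zeta_p(k,x)$, with its Teichm\"uller factor removed, is irrational for all but at most $Ck$ of the nonzero classes $x\in\Z[1/p]/\Z$, where $C$ is an absolute constant. More generally, it is algebraic of degree at most $d$ for no more than $Ckd^4(\log 2d)^2$ classes.

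The proof applies Schneider's method to all the exceptional classes at once. By a determinant version of the argument we also show that one of $\zeta_2(9),\zeta_2(11)$ is irrational, and that for every prime $p\ge5$ some $\zeta_p(j)$ with $3\le j\le p-2$ is irrational.
\end{abstract}

\section{Introduction}

The arithmetic study of odd zeta values began with Ap\'ery's proof \cite{Ape79} that $\zeta(3)\notin\Q$, and with the theorem of Ball and Rivoal \cite{BR01} that infinitely many of them are irrational. Fauzan \cite{Fau26} recently treated $\zeta(5)$ by means of Hankel determinants. A proof of the algebraic independence of the real odd zeta values has since been announced \cite{OAI26}. We have not seen that work, and nothing below depends on it.

This paper is about the $p$-adic values. The letters $p$ and $\ell$ denote primes, $v_p$ is the $p$-adic order, and $|x|_p=p^{-v_p(x)}$. We write $\omega$ for the Teichm\"uller character, $\zeta_p(k,x)$ for the $p$-adic Hurwitz zeta function, and $\zeta_p(k):=L_p(k,\omega^{1-k})$ for the Kubota--Leopoldt zeta value, with the conventions of \cite{Coh07,Lai23}.

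Calegari \cite{Cal05} proved the irrationality of $\zeta_2(3)$ and $\zeta_3(3)$. That of $\zeta_2(5)$ is due to Calegari, Dimitrov and Tang \cite{CDT25}, with another proof by Lai, Sprang and Zudilin \cite{LSZ25}. As reported in \cite{Lai26}, Kilani has added $\zeta_2(7)$ and $\zeta_3(5)$. For larger weights there are the asymptotic results of Sprang \cite{Spr20} and Lai--Sprang \cite{LS23}, and the following theorem.

\begin{theoA}[Lai \cite{Lai23}; Lai--Lupu--Sprang \cite{LLS25}]
\textup{(1)} For each integer $s\ge0$, some $\zeta_2(j)$ with $j\in[s+3,3s+5]$ is irrational. Thus one of $\zeta_2(7),\zeta_2(9),\zeta_2(11),\zeta_2(13)$ is irrational.

\textup{(2)} For each prime $p\ge5$, some $\zeta_p(j)$ with $j\in[3,p+p/\log p+5]$ is irrational.
\end{theoA}

Part (1) is really a statement about the Hurwitz values $\zeta_2(j,1/4)$. Behind it lies the expectation that $\zeta_p(k,x)$ is transcendental for every $k\ge2$ and every rational $x$ in its domain, apart from trivial zeros. Beukers \cite{Beu08} and Bel \cite{Bel19} obtained irrationality results in weights $2$, $3$ and $4$. Kawashima and Po\"els \cite{KP25,KP26} reached all weights, at points of very large $p$-adic norm.

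\begin{theoB}[Kawashima--Po\"els \cite{KP26}]
Let $k\ge3$ be odd. If $\log p^r$ exceeds an explicit quantity of order $k\log k$, then $1,\zeta_p(3,p^{-r}),\zeta_p(5,p^{-r}),\ldots,\zeta_p(k,p^{-r})$ are linearly independent over $\Q$.
\end{theoB}

For $r=1$ and $k=9$ the condition on $p$ is roughly $p\ge5\cdot10^8$. For fixed $p$, a criterion of this type leaves $k^{ck}$ classes $x\in\Z[1/p]/\Z$ undecided, for some $c>0$. We show that only $O(k)$ classes can be exceptional. We also pass from rational values to algebraic values of any given degree.

For $k\ge2$ and $x\in\Q_p$ with $|x|_p>1$, put
\begin{equation}\label{defF}
F_k(x):=\frac1{k-1}\int_{\Z_p}\frac{\mathrm{d}t}{(x+t)^{k-1}}=\omega(x)^{1-k}\zeta_p(k,x).
\end{equation}
(When $p=|x|_p=2$, the integral is the definition.) The factor $\omega(x)$ is a power of $p$ times a root of unity, and it is rational for $p=2,3$. For rational $x$ with denominator $\den(x)$, define
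\[
\delta_k(x):=[\Q(F_k(x)):\Q]\cdot\frac{\log\den(x)}{\log|x|_p}\ \in[1,\infty].
\]
This depends only on $x$ modulo $\Z$. If $\den(x)$ is a power of $p$, it is just the degree of $F_k(x)$.

\begin{theorem}\label{thm1}
There is an effective absolute constant $C$ with the following property. For every prime $p$ and all integers $k\ge2$ and $d\ge1$,
\[
\#\{x\in\Q/\Z \mid |x|_p>1,\ \delta_k(x)\le d\}\le C\,k\,d^4(\log2d)^2.
\]
Moreover, every $x$ in this set satisfies $\log|x|_p\le Cd^4k\log k$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $p$ and $k\ge2$. Among the numbers $F_k(a/p^r)$, where $r\ge1$, $0<a<p^r$ and $p\nmid a$, at most $Ck$ are rational. Each of these numbers is either transcendental or of degree at least $\lfloor(r\log p/(Ck\log k))^{1/4}\rfloor$.
\end{corollary}

Theorem \ref{thm1} also covers arbitrary denominators. Taking $d=\lceil\log Q/\log2\rceil$, we see that $F_k(x)$ is rational for only $O(k(\log Q)^5)$ classes of denominator at most $Q\ge2$.

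The theorem falls short of the expectation above, because it does not locate the exceptions. In particular it does not decide the point $x=1/4$, and we cannot prove that $\zeta_2(9)$ is irrational. For the Kubota--Leopoldt values we obtain the following improvements of the two parts of Theorem A.

\begin{theorem}\label{thm2}
For every odd $s\ge5$, there is an odd $j\in[s,\frac74(s-2)]$ with $\zeta_2(j)\notin\Q$. In particular, one of $\zeta_2(9),\zeta_2(11)$ is irrational, and at least two of $\zeta_2(7),\zeta_2(9),\zeta_2(11),\zeta_2(13)$ are irrational.
\end{theorem}

\begin{theorem}\label{thm3}
For every prime $p\ge5$, there is an odd $j\in[3,p-2]$ with $\zeta_p(j)\notin\Q$.
\end{theorem}

The cases $s=5,7$ of Theorem \ref{thm2} are the known results quoted above. We have not seen Kilani's proof for $\zeta_2(7)$, and it may be close to ours.

\subsection{An outline of the proofs}

We have $F_k(x+1)=F_k(x)-x^{-k}$. So one algebraic value $F_k(\theta)$ gives algebraic values at $\theta,\theta+1,\ldots,\theta+T-1$, of logarithmic height $O(kT\log\den(\theta))$. If $N$ classes are exceptional, we obtain $NT$ such points, while the heights do not grow with $N$. We construct a function $P(x,F_k(x))$ vanishing at these points. When $N$ is large compared with $k$, the $p$-adic Schwarz lemma and Liouville's inequality force it to have more zeros than the difference equation allows. High powers of $F_k$ keep the degree in $x$ small, and this is what lets us handle algebraic values.

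This argument treats classes of comparable $p$-adic size. The classes of large size are treated together by a second function, which vanishes at $x=\infty$.

The first construction is Schneider's method, as used for counting algebraic values by Surroca \cite{Sur06}; see also Masser \cite{Mas11}. The second is modelled on the theory of $G$-functions \cite{Bom81}, and the zero estimate is a difference analogue of Shidlovsky's lemma. For a count of irrational real Hurwitz zeta values by another method, see Li \cite{Li26}.

For Theorems \ref{thm2} and \ref{thm3} we use a single class, with multiplicities, and we need sharp constants. We therefore replace Siegel's lemma by an interpolation determinant, which is a Hankel determinant in disguise. Its $\ell$-adic analysis by residue classes follows Fauzan \cite{Fau26}; see also \cite{Lai26}. As in \cite{Lai23,LSZ25}, the lowest weight drops out of the construction. A related non-vanishing argument appears in \cite{FLSZ26}.

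\section{Preliminaries}

\subsection{Two elementary lemmas}

We write $\Lambda_n:=\lcm[1,\ldots,n]$, with $\Lambda_0=1$, and we use the classical bound $\Lambda_n\le3^n$.

\begin{lemma}[Siegel; see {\cite[Lemma 2.9.1]{BG06}}]\label{siegel}
Consider $M$ homogeneous linear equations in $U>M$ unknowns, with integer coefficients of absolute value at most $A$, where $A\ge1$. They have a nonzero integer solution with entries of absolute value at most $(UA)^{M/(U-M)}$.
\end{lemma}

\begin{lemma}\label{onepole}
If $R\in\Q(x)$, then $R(x+1)-R(x)$ cannot have exactly one pole in a class modulo $\Z$.
\end{lemma}

\begin{proof}
If $R$ has no pole in the class, neither has the difference. Otherwise let $x_1\le x_2$ be the extreme poles of $R$ in the class. Then $x_1-1$ and $x_2$ are poles of the difference.
\end{proof}

We shall also use the identity
\begin{equation}\label{binom}
\binom{j+\eps}{a}=\binom ja+\sum_{i=1}^a\binom{j}{a-i}\frac{\eps}{i}\prod_{u=1}^{i-1}\Bigl(\frac\eps u-1\Bigr)\ \in\Z[\eps/\Lambda_a]\qquad(j\in\Z).
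\end{equation}

\subsection{Volkenborn integrals and $p$-adic zeta values}

For a locally analytic function $\varphi\colon\Z_p\to\Q_p$, the Volkenborn integral is $\int_{\Z_p}\varphi(t)\dd t:=\lim_{r\to\infty}p^{-r}\sum_{0\le b<p^r}\varphi(b)$. We need the following standard properties \cite[Chapter 5]{Rob00}:
\begin{gather}
\int_{\Z_p}\bigl(\varphi(t+1)-\varphi(t)\bigr)\dd t=\varphi'(0),\qquad
\int_{\Z_p}\varphi(t)\dd t=\frac1{p^r}\sum_{b=0}^{p^r-1}\int_{\Z_p}\varphi(b+p^rt)\dd t,\label{volk1}\\
\int_{\Z_p}\binom tb\dd t=\frac{(-1)^b}{b+1},\qquad
v_p\Bigl(\int_{\Z_p}\sum_i a_it^i\dd t\Bigr)\ge-1\quad\text{if } a_i\in\Z_p,\ a_i\to0.\label{volk2}
\end{gather}
The last series may be integrated term by term, and the integral of $t^i$ is the $i$-th Bernoulli number. It follows that on $|x|_p>1$ the function $F_k$ is the sum of a series in $x^{-1}\Q[[x^{-1}]]$, and that
\begin{equation}\label{Fprop}
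p(k-1)F_k(x)\in\Z_p[[x^{-1}]],\qquad F_k(x+1)=F_k(x)-x^{-k}.
\end{equation}

The definition of $L_p$ in \cite[Chapter 11]{Coh07}, together with \eqref{volk1} when $p=2$, gives
\begin{equation}\label{zeta}
\zeta_p(k)=\frac1{p(k-1)}\sum_{a=1}^{p-1}\int_{\Z_p}(a+pt)^{1-k}\dd t\qquad(k\ge2).
\end{equation}
This number vanishes for even $k$. By \eqref{volk2}, $v_p(\zeta_p(k))\ge-2-v_p(k-1)$.

\section{Auxiliary functions and determinants}

We use two constructions, and they are independent of each other. In both, $n$ tends to infinity while all other data are fixed.

\subsection{The auxiliary functions}

Fix $k\ge2$ and $m\ge2$, and write $F=F_k$.

\begin{definition}
An \emph{auxiliary function} of height $H$ is a function $G(x)=P(x,F(x))$, where
\[
P(x,y)=\sum_{a=0}^{n-1}\sum_{i=0}^{m-1}u_{a,i}\binom xa y^i,\qquad u_{a,i}\in\Z,\quad \max|u_{a,i}|=H>0.
\]
We say that $G$ has \emph{$M$ zeros at infinity} if $G(x)=O(x^{n-1-M})$ as a Laurent series in $1/x$.
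\end{definition}

\begin{lemma}\label{zero}
Let $\Theta\subset(0,1)$ be a set of $N$ rational numbers with $|\theta|_p>1$. Suppose that $G$ has $M\ge0$ zeros at infinity, and that $G(\theta+j)=0$ for all $\theta\in\Theta$ and $0\le j<T$. Then
\[
M+NT\le mn+mN+km^3.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism of $\Q(x)[y]$ given by $x\mapsto x+1$, $y\mapsto y-x^{-k}$. By \eqref{Fprop},
\[
(\tau^jP)(x,F(x))=G(x+j).
\]
Put $\mu=1+\deg_yP\le m$, and let $W$ be the $\Q(x)$-span of $P,\tau P,\tau^2P,\ldots$. If $W$ contains $Q=y^i+c(x)y^{i-1}+\cdots$ with $i\ge1$, then it contains
\[
\tau Q-Q=\bigl(c(x+1)-c(x)-ix^{-k}\bigr)y^{i-1}+\cdots,
\]
which has degree exactly $i-1$ by Lemma \ref{onepole}. Hence $\dim W=\mu$. If some $\tau^jP$ lies in the span of the earlier iterates, then so do all later ones. Therefore $P,\ldots,\tau^{\mu-1}P$ are linearly independent.

Let $\Omega(x)\ne0$ be the determinant of the coefficients of $1,y,\ldots,y^{\mu-1}$ in these $\mu$ polynomials. Each entry is $O(x^{n-1})$, with denominator dividing $(x(x+1)\cdots(x+m-1))^{km}$. Add to the first column $F(x)^i$ times the column of $y^i$, for each $i\ge1$. The first column becomes $(G(x+j))_{0\le j<\mu}$. So $\Omega(x)=O(x^{mn-M})$, and $\Omega(\theta+j)=0$ for $0\le j<T-m$. The numerator of $\Omega$ has degree at most $mn-M+km^3$, and it has at least $N(T-m)$ zeros.
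\end{proof}

\subsection{The determinants}\label{secdet}

Fix an odd integer $\sigma\ge1$ and an integer $m\ge2$. In everything that concerns the determinants we assume that
\begin{equation}\label{hyp}
\zeta_p(j)\in\Q\quad\text{for all odd } j\in[\sigma+2,\sigma+2m-2].
\end{equation}
Implied constants may then depend on $p$, $\sigma$, $m$ and these rational numbers. Define
\begin{equation}\label{deff}
f(y):=\sum_{i\ge1}(-1)^{i-1}\binom{\sigma+i-1}{i}\zeta_p(\sigma+i)(py)^i\qquad(|y|_p<p).
\end{equation}
Let $\varphi(u)=u^{1-\sigma}/(1-\sigma)$ if $\sigma>1$, and let $\varphi$ be the $p$-adic logarithm if $\sigma=1$. Expanding in powers of $y$ and using \eqref{zeta}, we find
\begin{equation}\label{fint}
f(y)=\frac1p\sum_{a=1}^{p-1}\int_{\Z_p}\bigl(\varphi(a+pt+py)-\varphi(a+pt)\bigr)\dd t.
\end{equation}
By \eqref{volk1},
\[
f(y+1)-f(y)=\rho(y):=\sum_{a=1}^{p-1}(py+a)^{-\sigma}.
\]
For $j\in\Z$, let $I_j$ be the set of integers prime to $p$ that lie strictly between $0$ and $pj$. Then
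\begin{equation}\label{jets}
f(j+\eps)=f(\eps)+\sgn(j)\sum_{u\in I_j}(u+p\eps)^{-\sigma}.
\end{equation}
Let $f_j(\eps)$ be the truncation of this series modulo $\eps^{2m}$. By \eqref{hyp} and the vanishing of the even zeta values, $f_j\in\Q[\eps]$. Put
\[
J:=\{-n,\ldots,n\},\qquad h:=m(2n+1),\qquad V:=\prod_{\substack{j,j'\in J\\ j<j'}}(j'-j).
\]
Call a pair $(P,Q)\in\Q[y]^2$ a \emph{solution} if $P+Qf$ vanishes to order at least $2m$ at every point of $J$. This is a system of $2h$ linear equations over $\Q$.

\begin{lemma}\label{normal}
Let $c=2m+\sigma p$. For large $n$ there is an integer $h'\in(h-c,h)$ such that the only solution with $\deg P<2h-h'$ and $\deg Q<h'$ is zero.
\end{lemma}

\begin{proof}
There is a nonzero solution $(P_0,Q_0)$ with $\deg P_0<h+c$ and $\deg Q_0\le h-c$, since there are $2h+1$ unknowns. Choose one with $\deg Q_0$ minimal. We have $Q_0\ne0$, because $P_0$ alone cannot have $2h$ zeros.

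We claim that $\deg P_0>h$. The polynomial
\[
\bigl(Q_0(y)P_0(y+1)-Q_0(y+1)P_0(y)+Q_0(y)Q_0(y+1)\rho(y)\bigr)\prod_{a=1}^{p-1}(py+a)^\sigma
\]
vanishes to order $2m$ at $-n,\ldots,n-1$. If $\deg P_0\le h$, its degree is less than $2h-2m$, so it is zero. Then $R=-P_0/Q_0$ satisfies $R(y+1)-R(y)=\rho(y)$, contrary to Lemma \ref{onepole}.

Put $h'=2h-\deg P_0$. Suppose that $(P,Q)$ is a nonzero solution with $\deg P<\deg P_0$ and $\deg Q<h'$. Then $PQ_0-P_0Q$ has $2h$ zeros and degree less than $2h$. So $PQ_0=P_0Q$, which gives $\deg Q<\deg Q_0$. This contradicts minimality.
\end{proof}

\begin{definition}
Let $D_n$ be the determinant of the Taylor coefficients of orders $0,\ldots,2m-1$, at the points of $J$, of the $2h$ functions $y^a$ \textup{(}$0\le a<2h-h'$\textup{)} and $y^bf(y)$ \textup{(}$0\le b<h'$\textup{)}. Put
\[
\Delta_n:=V^{-2m^2}D_n.
\]
\end{definition}

By Lemma \ref{normal}, $\Delta_n$ is a nonzero rational number.

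To estimate it we separate the multiple points. Introduce variables $\eps_{j,i}$ for $j\in J$ and $0\le i<2m$, and put $y_{j,i}=j+\eps_{j,i}$. Let $\widetilde D$ be the determinant whose row $(j,i)$ has entries $y_{j,i}^a$ and $y_{j,i}^bf_j(\eps_{j,i})$. By linearity in each row,
\begin{equation}\label{coef}
D_n\text{ is the coefficient of }\prod_{j,i}\eps_{j,i}^{\,i}\text{ in }\widetilde D.
\end{equation}
The Laplace expansion gives
\begin{equation}\label{laplace}
\widetilde D=\sum_{\#U=h'}\pm\,\mathcal V(U)\,\mathcal V(U^c)\prod_{(j,i)\in U}f_j(\eps_{j,i}),
\end{equation}
where $U$ runs over sets of rows, and $\mathcal V(U)$ is the Vandermonde determinant of the $y_{j,i}$ with $(j,i)\in U$.

\section{Arithmetic properties}

\subsection{The auxiliary functions}

The coefficients of $F$ at infinity grow factorially. The next lemma expresses vanishing at infinity by equations of exponential size, in which the weight enters only through $\log k$.

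\begin{lemma}\label{infty}
Let $M>n\ge k$. The condition that $G$ has $M$ zeros at infinity is equivalent to $M$ homogeneous linear equations in the $u_{a,i}$, with integer coefficients of absolute value at most $(2k)^{8mM}$.
\end{lemma}

\begin{proof}
Newton's formula, applied to each coefficient in $\Q[t][[1/x]]$, gives
\[
\frac1{x+t}=\sum_{b\ge0}\binom tb E_b(x),\qquad E_b(x):=\sum_{j=0}^b(-1)^{b-j}\binom bj\frac1{x+j}=O(x^{-b-1}).
\]
Differentiate $k-2$ times in $t$ and integrate. Since $\sum_b\binom tbw^b=(1+w)^t$, formula \eqref{volk2} yields
\[
F(x)=\sum_{b\ge0}\beta_bE_b(x),\qquad\sum_{b\ge0}\beta_bw^b=\frac{(-1)^k}{(k-1)!}\cdot\frac{\log^{k-1}(1+w)}{w}.
\]
Thus $(k-1)!\,\beta_b=\pm\sum(n_1\cdots n_{k-1})^{-1}$, where the sum is over positive integers with $n_1+\cdots+n_{k-1}=b+1$. Let $b<M$. Then $|\beta_b|\le2^M$, and the $i$-th largest of $n_1,\ldots,n_{k-1}$ is at most $M/i$. Hence $A\beta_b\in\Z$, where
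\[
A:=(k-1)!\prod_{i=1}^{k-1}\Lambda_{\lfloor M/i\rfloor},\qquad 4^MA\le\bigl(4k\cdot3^{1+\log k}\bigr)^M\le(2k)^{3M}.
\]
Put $F^*=\sum_{b<M}\beta_bE_b$. Then $F=F^*+O(x^{-M-1})$, and
\[
F^*(x)=\sum_{j=0}^{M-1}\frac{c_j}{x+j},\qquad Ac_j\in\Z,\qquad\sum_j|c_j|\le4^M.
\]

Let $\psi$ run over the $M$ functions $1/(x+j)$ with $0\le j<n$ and $\binom xb$ with $0\le b<M-n$. Then $G$ has $M$ zeros at infinity if and only if the coefficient of $1/x$ in $\psi G$ vanishes for every $\psi$. Indeed, the first $n$ conditions say that the polynomial part of $G$ vanishes at $n$ points, and the others remove the terms in $x^{-1},\ldots,x^{n-M}$.

In these conditions we may replace $F$ by $F^*$. The coefficient of $u_{a,i}$ is then the sum $S$ of the residues of $\psi(x)\binom xaF^*(x)^i$ at $0,-1,\ldots,1-M$. Put $x=-j+\eps$. By \eqref{binom}, the functions $\eps\psi$, $\binom xa$ and $\eps AF^*$ lie in $\Z[[\eps/\Lambda_M]]$. Hence $(A\Lambda_M)^mS\in\Z$. On the circle $|x|=2M$ we have $|\psi|\le8^M$, $|\binom xa|\le8^M$ and $|F^*|\le4^M$. Therefore
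\[
(A\Lambda_M)^m|S|\le(2k)^{3mM}\cdot3^{mM}\cdot2M\cdot64^M\le(2k)^{8mM}.\qedhere
\]
\end{proof}

\begin{lemma}\label{liouville}
Let $\theta\in(0,1)$ be rational with denominator $q$ and $|\theta|_p>1$. Suppose that $F(\theta)$ is algebraic of degree $e$. Let $n$ be large in terms of $p,\theta,k,m$. Let $x=\theta+j$ with $0\le j<T$, and put $K=q^{5(n+kmT)}$.
\begin{enumerate}
\item[\textup{(1)}] The condition $G(x)=0$ is equivalent to $e$ homogeneous linear equations in the $u_{a,i}$, with integer coefficients of absolute value at most $K$.
\item[\textup{(2)}] If $G$ has height $H$ and $G(x)\ne0$, then $|G(x)|_p\ge(HK)^{-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ and $\Pi$ be the least common multiple and the product of the integers $q(\theta+i)$, $0\le i<T$. These integers are prime to $q$. If $\ell\nmid q$, then $\ell^r$ divides at least $\lfloor T/\ell^r\rfloor$ of them, and at least one of them when $\ell^r\mid L$. Hence $v_\ell(\Pi)\ge v_\ell(T!)+v_\ell(L)-v_\ell(\Lambda_T)$. It follows that $L$ divides $\Lambda_Tq^T\Pi/T!$. Since $\Pi\le q^TT!$, we get $L\le(3q^2)^T\le q^{4T}$.

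We also have $q^{2n}\binom xa\in\Z$ and $|\binom xa|\le2^{n+T}$ for $a<n$. Moreover
\[
F(x)=F(\theta)-\sum_{i=0}^{j-1}(\theta+i)^{-k},
\]
where the sum is bounded independently of $j$. Choose an integer $B\ge1$ such that $\eta=BF(\theta)$ is an algebraic integer, and put $Y=q^{2n}(BL^k)^m$. The numbers $Y\binom xaF(x)^i$, for $a<n$ and $i<m$, lie in $\Z[\eta]$. Their complex conjugates, and their coordinates in the basis $1,\eta,\ldots,\eta^{e-1}$, are $O(q^{2n+4kmT}2^{n+T})$. For large $n$ this is at most $K/(mn)$, and (1) follows.

If $G(x)\neq0$, the norm of $YG(x)$ from $\Q(\eta)$ to $\Q$ is a nonzero integer $\mathcal N$ with $|\mathcal N|\le(HK)^e$. As $YG(x)$ is an algebraic integer, $|G(x)|_p\ge|YG(x)|_p\ge|\mathcal N|_p\ge|\mathcal N|^{-1}$.
\end{proof}

\subsection{The determinants}

Let $B$ be a common denominator of the coefficients of $f_0$.

\begin{lemma}\label{local}
Let $n$ be large and $\ell\ne p$.
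\begin{enumerate}
\item[\textup{(1)}] If $r$ is the least integer with $\ell^r>pn$, then $v_\ell(\Delta_n)\ge-rm(m+\sigma)(2n+1)-hv_\ell(B)$.
\item[\textup{(2)}] If $p=2$ and $\ell>n$, then $v_\ell(\Delta_n)\ge-2m(m+\sigma)\max(0,2n+1-\ell)$.
\item[\textup{(3)}] If $\sigma=1$ and $\ell>2n$, then
\[
v_\ell(\Delta_n)\ge-\sum_{\nu=1}^m(2m+2-2\nu)\cdot\#\{j\in J\mid p|j|\ge\nu\ell\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $v_\ell$ to the Gauss valuation $v$ on $\Q[\eps_{j,i}]$ for which $v(\eps_{j,i})=r$. By \eqref{jets}, $v(f_j(\eps_{j,i}))\ge-r\sigma-v_\ell(B)$. For two distinct rows, $v(y_{j,i}-y_{j',i'})$ is the number of $t\in\{1,\ldots,r\}$ such that $j\equiv j'\pmod{\ell^t}$.

Fix $t$ and a term of \eqref{laplace}. A class of $J$ modulo $\ell^t$ with $\nu$ elements corresponds to $2m\nu$ rows. The number of pairs of these rows that lie both in $U$ or both in $U^c$ is at least
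\begin{equation}\label{pairs}
2\binom{m\nu}2=2m^2\binom\nu2+(m^2-m)\nu.
\end{equation}
Summing over the classes and over $t$, we obtain
\[
v\bigl(\mathcal V(U)\mathcal V(U^c)\bigr)\ge2m^2v_\ell(V)+r(m^2-m)(2n+1).
\]
There are $h'<h$ factors $f_j$, and the monomial in \eqref{coef} has valuation $rm(2m-1)(2n+1)$. These estimates give (1).

(2) Here $\ell\nmid B$. The classes of $J$ modulo $\ell$ have at most two elements, and exactly $\max(0,2n+1-\ell)=v_\ell(V)$ of them have two. By \eqref{jets}, $f_j\in\Z_\ell[\eps]$ whenever $2|j|<\ell$. This inequality holds if $j$ is alone in its class, because then $|j|<\ell-n$ and $|j|\le n$. It also holds for one element of each class $\{j,j+\ell\}$, because $|j|+|j+\ell|=\ell$ is odd.

Give $\eps_{j,i}$ valuation $0$ if $j$ is alone in its class, and valuation $1$ otherwise. The classes with one element then cause no loss. A class with two elements contributes at least $4m^2-2m$ to the Vandermonde factors, by \eqref{pairs}, and at least $-2m\sigma$ to the factors $f_j$. It contributes $2m(2m-1)$ to the monomial in \eqref{coef}, and $2m^2$ to $V^{2m^2}$. Its net contribution to $v_\ell(\Delta_n)$ is thus at least $-2m^2-2m\sigma$.

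(3) Here $\ell\nmid BV$ and $\ell^2>pn$. We expand $D_n$ along the blocks of $2m$ rows attached to the points $j$, and bound the $2m\times2m$ minors of one block.

Let $\nu_j\le p|j|/\ell$ be the number of multiples of $\ell$ in $I_j$, and let $\mathcal O=\Z_\ell[\eps]/(\eps^{2m})$. The columns of the block lie in $\mathcal O+\mathcal Of_j$. By \eqref{jets}, the product of $f_j$ with the monic polynomial $\prod_{u\in I_j,\,\ell\mid u}(\eps+u/p)$ lies in $\mathcal O$. So $\mathcal O+\mathcal Of_j$ is generated over $\Z_\ell$ by the powers of $\eps$ and by the $\eps^af_j$ with $a<\nu_j$.

The coefficient of $\eps^i$ in $\eps^af_j$ has order at least $a-i-1$. Consider a determinant of $2m$ distinct generators, of which $t\le\nu_j$ are of the second kind. It has order at least
\[
\sum_{\nu=1}^t\bigl((\nu-1)-(2m+1-\nu)\bigr)\ge-\sum_{\nu=1}^{\min(\nu_j,m)}(2m+2-2\nu).
\]
By multilinearity, the same bound holds for every maximal minor of the block. Summing over $j$ proves (3).
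\end{proof}

\begin{lemma}\label{sum}
As $n\to\infty$, we have $\sum_{\ell\ne p}v_\ell(\Delta_n)\log\ell\ge-(\gamma+o(1))n^2$, where
\[
\gamma=\begin{cases}
3m(m+\sigma)&\text{if } p=2,\\[2pt]
\displaystyle4m(m+1)+\sum_{\nu=1}^m(2m+2-2\nu)\frac{(p-2\nu)^2}{p\nu}&\text{if }\sigma=1\text{ and }2m<p.
\end{cases}
\]
\end{lemma}

\begin{proof}
We combine Lemma \ref{local} with the prime number theorem. The primes $\ell\le\sqrt{pn}$, which include those dividing $B$, cause a loss of $o(n^2)$ by (1). For the other primes, $r=1$.

If $p=2$, the primes $\ell\le n$ cost $(2m(m+\sigma)+o(1))n^2$ by (1). The larger primes cost $(m(m+\sigma)+o(1))n^2$ by (2).

If $\sigma=1$, the primes $\ell\le2n$ cost $(4m(m+1)+o(1))n^2$ by (1). For the larger primes we use (3) and
\[
\frac1{n^2}\sum_{j\in J}\ \sum_{2n<\ell\le p|j|/\nu}\log\ell\longrightarrow2\int_{2\nu/p}^1\Bigl(\frac{pu}\nu-2\Bigr)\dd u=\frac{(p-2\nu)^2}{p\nu}.\qedhere
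\]
\end{proof}

\section{Archimedean norm of the determinants}

\begin{lemma}\label{arch}
We have $\log|\Delta_n|\le O(n\log n)$.
\end{lemma}

\begin{proof}
By \eqref{coef} and Cauchy's inequality, it suffices to bound $\widetilde D$ when all $|\eps_{j,i}|=1/4$. There $f_j(\eps_{j,i})=O(n)$ by \eqref{jets}, and $|y_{j,i}-y_{j,i'}|\le1$. For $j\ne j'$ we have $|y_{j,i}-y_{j',i'}|\le|j-j'|\exp(1/|j-j'|)$.

The sum \eqref{laplace} has $\exp(O(n))$ terms. Fix one, and suppose that $U$ contains $m+\kappa_j$ of the rows attached to $j$. Then $|\kappa_j|\le m$ and $\sum_j\kappa_j=h'-h=O(1)$. The absolute value of the term is at most
\[
\exp(O(n\log n))\prod_{j<j'}(j'-j)^{2m^2+2\kappa_j\kappa_{j'}}.
\]
It remains to show that $S:=\sum_{j<j'}\kappa_j\kappa_{j'}\log(j'-j)\le O(n\log n)$. Changing $\kappa_0$ by $O(1)$ changes $S$ by $O(n\log n)$, so we may assume $\sum_j\kappa_j=0$. The formula $\log(1+x^2)=2\int_0^\infty(1-\cos ux)\,\mathrm e^{-u}\dd u/u$ then gives
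\[
\sum_{j,j'}\kappa_j\kappa_{j'}\log\bigl(1+(j-j')^2\bigr)=-2\int_0^\infty\Bigl|\sum_j\kappa_j\mathrm e^{\sqrt{-1}\,ju}\Bigr|^2\mathrm e^{-u}\frac{\mathrm du}u\le0.
\]
Since $0\le\log(1+x^2)-2\log|x|\le x^{-2}$, the left-hand side equals $4S+O(n)$.
\end{proof}

\section{$p$-adic norm of the auxiliary functions and determinants}

\begin{lemma}\label{schwarz}
Let $G$ be an auxiliary function, with $n$ large in terms of $k$ and $m$. Let $\lambda>0$, and let $X=\{x\in\Q_p\mid\log|x|_p\ge\lambda\}$.
\begin{enumerate}
\item[\textup{(1)}] If $G$ has $M$ zeros at infinity, then $\log|G(x)|_p\le(3n-M)\log|x|_p$ on $X$.
\item[\textup{(2)}] If $G$ has $M$ distinct zeros in $X$, then $\log|G(x)|_p\le3n\log|x|_p-M\lambda$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Fprop} and $v_p(a!)\le a$, the series $g(z)=p^{2n}z^{n-1}G(1/z)$ lies in $\Z_p[[z]]$. Since $|x|_p\ge p$ on $X$, we have $|G(x)|_p\le|x|_p^{3n}|g(1/x)|_p$ there. In case (1), $g$ is divisible by $z^M$. In case (2), it is divisible in $\Z_p[[z]]$ by $\prod_{i=1}^M(z-1/x_i)$, where the $x_i$ are the given zeros. At $z=1/x$, each of these factors has norm at most $\exp(-\lambda)$.
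\end{proof}

\begin{lemma}\label{padic}
As $n\to\infty$, we have $v_p(\Delta_n)\ge\bigl(\frac{4m^2p}{p-1}-o(1)\bigr)n^2$. If $p=2$ and $\sigma\ge3$, then $v_2(\Delta_n)\ge(16m^2-o(1))n^2$.
\end{lemma}

\begin{proof}
Put $\Pi(y)=\prod_{j\in J}(y-j)^{2m}$. For a function $g$ analytic near $J$, let $\mathcal R(g)$ be the sum of the residues of $g/\Pi$ at the points of $J$. This is the coefficient of $y^{2h-1}$ in the remainder of $g$ modulo $\Pi$.

The Taylor coefficients at $J$ are obtained from the coefficients of the remainder by the confluent Vandermonde matrix, whose determinant is $\pm V^{4m^2}$. The functionals $g\mapsto\mathcal R(y^ag)$, for $0\le a<h'$, are related to the top $h'$ coefficients of the remainder by a unitriangular matrix. Therefore
\begin{equation}\label{hankel}
\Delta_n=\pm V^{2m^2}\mathcal H,\qquad\mathcal H:=\det\bigl(\mathcal R(y^{a+b}f)\bigr)_{0\le a,b<h'}.
\end{equation}
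Since $V=\prod_{i\le2n}i!$, we have $v_p(V^{2m^2})=h^2/(p-1)+O(n\log n)$.

The number $\mathcal R(y^i)$ is an integer, and it vanishes for $i<2h-1$. The coefficient of $y^i$ in \eqref{deff} has order at least $i-2-v_p(\sigma+i-1)$. Hence
\[
v_p\bigl(\mathcal R(y^{a+b}f)\bigr)\ge2h-a-b-O(\log n),\qquad v_p(\mathcal H)\ge h^2-O(n\log n).
\]
As $h\sim2mn$, the first assertion follows.

Now let $p=2$ and $\sigma\ge3$. For a polynomial $g$ of degree at most $2h-2$, put $R(t)=g(-t-\frac12)/\Pi(-t-\frac12)$. The residue theorem gives $\mathcal R(g)=0$ and $\mathcal R\bigl(g(y)/(y+t+\frac12)\bigr)=-R(t)$. Differentiating $\sigma-2$ times in $t$ and using \eqref{fint}, we obtain
\[
\mathcal R(gf)=c_\sigma\int_{\Z_2}R^{(\sigma-2)}(t)\dd t,
\]
where $c_\sigma\in\Q$ depends only on $\sigma$.

In \eqref{hankel} we may replace $y^a$ and $y^b$ by $g_a$ and $g_b$, where $g_a(y)=\prod_{i<a}(y+i+\frac12)$. For $g=g_ag_b$ we have
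\[
R(t)=\pm\,a!\,b!\,2^{2h}\psi(t),\qquad\psi(t)=\binom ta\binom tb\prod_{j\in J}(2t+2j+1)^{-2m}.
\]
Let $r$ be the least integer with $2^r\ge h$. By \eqref{binom}, for each integer $u$ the function $\psi(u+2^rt)$ is a power series in $t$ whose coefficients lie in $\Z_2$ and tend to $0$. By \eqref{volk1} and \eqref{volk2}, the integral of $\psi^{(\sigma-2)}$ thus has order at least $-r(\sigma-1)-1$. Consequently
\[
v_2\bigl(\mathcal R(g_ag_bf)\bigr)\ge2h+a+b-O(\log n),\qquad v_2(\mathcal H)\ge3h^2-O(n\log n).
\]
With \eqref{hankel}, this gives $v_2(\Delta_n)\ge4h^2-O(n\log n)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal E$ be the set of rational $\theta\in(0,1)$ with $|\theta|_p>1$ and $\delta_k(\theta)\le d$. For $\theta\in\mathcal E$, write $q_\theta=\den(\theta)$ and $\lambda_\theta=\log|\theta|_p$, and let $e_\theta$ be the degree of $F(\theta)$. Thus
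\begin{equation}\label{E}
e_\theta\le d,\qquad e_\theta\log q_\theta\le d\lambda_\theta.
\end{equation}

\emph{Step 1: points of large norm.} Put $m=40d$ and $\lambda_0=18m^2\log2k$. We claim that
\begin{equation}\label{step1}
\#\{\theta\in\mathcal E\mid\lambda_\theta\ge\lambda\}\le\frac{9m^4k\log2k}{\lambda}\qquad\text{for all }\lambda\ge\lambda_0.
\end{equation}
Let $\Theta$ be a finite subset of this set, with $N$ elements. For large $n$, put
\[
\eta=\frac{9m^2\log2k}\lambda\le\frac12,\qquad M=\lfloor(1-\eta)mn\rfloor\ge20dn,\qquad T=\Bigl\lfloor\frac n{km}\Bigr\rfloor.
\]
By Lemmas \ref{siegel} and \ref{infty}, there is an auxiliary function $G$ with $M$ zeros at infinity and
\[
\log H\le\eta^{-1}\bigl(\log(mn)+8m^2n\log2k\bigr)\le n\lambda.
\]
Let $x=\theta+j$ with $\theta\in\Theta$ and $0\le j<T$. Lemma \ref{schwarz}(1) gives $\log|G(x)|_p\le-17dn\lambda_\theta$. If $G(x)$ were nonzero, Lemma \ref{liouville}(2) and \eqref{E} would give
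\[
\log|G(x)|_p\ge-e_\theta(n\lambda+10n\log q_\theta)\ge-11dn\lambda_\theta.
\]
Hence $G(x)=0$. Lemma \ref{zero} now shows that $M+NT\le mn+mN+km^3$. Dividing by $n$ and letting $n\to\infty$, we get $N\le\eta km^2$, which proves \eqref{step1}.

In particular, at most $800kd^2$ points of $\mathcal E$ have $\lambda_\theta\ge\lambda_0$. Also, every $\theta\in\mathcal E$ satisfies $\lambda_\theta\le9(40d)^4k\log2k$. This is the last assertion of the theorem.

\medskip
\emph{Step 2: points of comparable norm and degree.} Now put $m=400d^2$. Let $\lambda>0$, and let $e\le d$ be a positive integer. We claim that
\begin{equation}\label{step2}
\#\{\theta\in\mathcal E\mid\lambda\le\lambda_\theta<2\lambda,\ e\le e_\theta<2e\}<2km^2.
\end{equation}
Suppose that this set has a subset $\Theta$ with $N=2km^2$ elements. By \eqref{E}, $\log q_\theta\le2d\lambda/e$ on $\Theta$. For large $n$, put
\[
T=\Bigl\lfloor\frac{mn}{4eN}\Bigr\rfloor,\qquad T'=8eT.
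\]
Then $kmT'\le n$. So Lemma \ref{liouville}, applied with $T'$, has $\log K\le20dn\lambda/e$.

By Lemma \ref{liouville}(1), the conditions $G(\theta+j)=0$ for $\theta\in\Theta$ and $0\le j<T$ amount to at most $2eNT\le mn/2$ equations in $mn$ unknowns. Lemma \ref{siegel} gives an auxiliary function that satisfies them, with $\log H\le21dn\lambda/e$.

Let $x=\theta+j$ with $\theta\in\Theta$ and $0\le j<T'$. Since $NT\ge100dn-N$, Lemma \ref{schwarz}(2) gives
\[
\log|G(x)|_p\le6n\lambda-NT\lambda\le-93dn\lambda.
\]
If $G(x)$ were nonzero, Lemma \ref{liouville}(2) would give
\[
\log|G(x)|_p\ge-2e(\log H+\log K)\ge-82dn\lambda.
\]
Hence $G(x)=0$. Lemma \ref{zero} now yields
\[
2mn-8eN\le NT'\le mn+mN+km^3,
\]
which is false for large $n$. This proves \eqref{step2}.

\medskip
\emph{Step 3: counting.} At most $k$ rational numbers in $(0,1)$ have denominator at most $\sqrt{2k}$. By \eqref{E}, all other points of $\mathcal E$ satisfy $\lambda_\theta\ge(\log2k)/(2d)$. Those with $\lambda_\theta\ge\lambda_0$ were counted in Step 1. The ratio of $\lambda_0$ to $(\log2k)/(2d)$ is $57600d^3$, and $1\le e_\theta\le d$. So the remaining points lie in $O((\log2d)^2)$ sets of the form \eqref{step2}, with an absolute implied constant. Each of these sets has fewer than $320000kd^4$ elements, and the theorem follows.
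\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $x=a/p^r$, the number $\delta_k(x)$ is the degree of $F_k(x)$, and $\log|x|_p=r\log p$. Apply Theorem \ref{thm1} first with $d=1$, and then with $d=\delta_k(x)$ if this is finite.
\end{proof}

For the last two proofs we use the identity
\begin{equation}\label{product}
\log|\Delta_n|=v_p(\Delta_n)\log p+\sum_{\ell\ne p}v_\ell(\Delta_n)\log\ell,
\end{equation}
which holds under \eqref{hyp} because $\Delta_n$ is a nonzero rational number.

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $p=2$, $\sigma=s-2$ and $m=\lfloor3\sigma/8\rfloor+1$. Then $m\ge2$ and $\sigma+2m-2\le7\sigma/4$. If the theorem fails for $s$, then \eqref{hyp} holds. By \eqref{product} and Lemmas \ref{sum}, \ref{arch} and \ref{padic},
\[
16m^2\log2\le3m(m+\sigma).
\]
This is impossible, because $16\log2>11$ and $8m>3\sigma$. The final assertions follow from the cases $s=7$ and $s=9$.
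\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\sigma=1$ and $m=(p-1)/2$. If the theorem fails for $p$, then \eqref{hyp} holds, and the same three lemmas give
\begin{equation}\label{last}
p(p-1)\log p\le p^2-1+\sum_{\nu=1}^m\frac{(p+1-2\nu)(p-2\nu)^2}{p\nu}.
\end{equation}
For $p=5$, the left-hand side exceeds $32$ and the right-hand side is $31.4$. For $p=7$, the left-hand side exceeds $81$ and the right-hand side is less than $73$.

Let $p\ge11$ and $M=(p+1)/2$. The function $\phi(u)=(1-u/M)^3/u$ decreases on $[1,M]$. So the sum in \eqref{last}, divided by $p(p+1)$, is at most
\[
\sum_{\nu=1}^m\phi(\nu)\le\phi(1)+\int_1^M\phi(u)\dd u=\log M-\frac56+\frac3{2M^2}-\frac2{3M^3}\le\log M-\frac56+\frac1p.
\]
Thus \eqref{last} implies $\frac{p-1}{p+1}\log p\le\log M+\frac16$, that is,
\[
\log\frac{2p}{p+1}\le\frac{2\log p}{p+1}+\frac16.
\]
For $p\ge11$, the left-hand side exceeds $0.6$ and the right-hand side is less than $0.57$. So \eqref{last} is false for every prime $p\ge5$.
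\end{proof}

\begin{thebibliography}{FLSZ26}

\bibitem[Ape79]{Ape79} R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque 61 (1979), 11--13.

\bibitem[BR01]{BR01} K.~Ball and T.~Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. 146 (2001), 193--207.

\bibitem[Bel19]{Bel19} P.~Bel, \emph{Irrationalit\'e des valeurs de $\zeta_p(4,x)$}, J. Th\'eor. Nombres Bordeaux 31 (2019).

\bibitem[Beu08]{Beu08} F.~Beukers, \emph{Irrationality of some $p$-adic $L$-values}, Acta Math. Sin. (Engl. Ser.) 24 (2008), 663--686.

\bibitem[Bom81]{Bom81} E.~Bombieri, \emph{On $G$-functions}, in: Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 1--67.

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Cal05]{Cal05} F.~Calegari, \emph{Irrationality of certain $p$-adic periods for small $p$}, Int. Math. Res. Not. 2005, no.~20, 1235--1249.

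\bibitem[CDT25]{CDT25} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{Arithmetic holonomy bounds and effective Diophantine approximation}, arXiv:2510.04156.

\bibitem[Coh07]{Coh07} H.~Cohen, \emph{Number theory, Vol.~II: Analytic and modern tools}, Springer, 2007.

\bibitem[Fau26]{Fau26} A.~Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, September 2026.

\bibitem[FLSZ26]{FLSZ26} S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem[KP25]{KP25} M.~Kawashima and A.~Po\"els, \emph{On the linear independence of $p$-adic polygamma values}, Mathematika 71 (2025), e70040.

\bibitem[KP26]{KP26} M.~Kawashima and A.~Po\"els, \emph{A linear independence criterion for $p$-adic Hurwitz zeta values at odd integers}, arXiv:2610.15525.

\bibitem[Lai23]{Lai23} L.~Lai, \emph{On the irrationality of certain $2$-adic zeta values}, arXiv:2304.00816.

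\bibitem[Lai26]{Lai26} L.~Lai, \emph{The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$}, arXiv:2610.06838.

\bibitem[LLS25]{LLS25} L.~Lai, C.~Lupu and J.~Sprang, \emph{On the irrationality of certain $p$-adic zeta values}, arXiv:2505.23088.

\bibitem[LS23]{LS23} L.~Lai and J.~Sprang, \emph{Many $p$-adic odd zeta values are irrational}, arXiv:2306.10393.

\bibitem[LSZ25]{LSZ25} L.~Lai, J.~Sprang and W.~Zudilin, \emph{A note on the irrationality of $\zeta_2(5)$}, arXiv:2505.05005.

\bibitem[Li26]{Li26} J.~Li, \emph{Dimension and irrationality in Chowla--Milnor spaces}, arXiv:2612.44802.

\bibitem[Mas11]{Mas11} D.~Masser, \emph{Rational values of the Riemann zeta function}, J. Number Theory 131 (2011), 2037--2046.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Algebraic independence of odd zeta values}, preprint, December 2026.

\bibitem[Rob00]{Rob00} A.~M.~Robert, \emph{A course in $p$-adic analysis}, Springer, 2000.

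\bibitem[Spr20]{Spr20} J.~Sprang, \emph{A linear independence result for $p$-adic $L$-values}, Duke Math. J. 169 (2020), 3439--3476.

\bibitem[Sur06]{Sur06} A.~Surroca, \emph{Valeurs alg\'ebriques de fonctions transcendantes}, Int. Math. Res. Not. 2006.

\end{thebibliography}

\end{document}
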